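\documentclass[preprint,12pt,sort&compress,numbers]{elsarticle}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wH}{\widetilde H}

\begin{document}

\begin{frontmatter}

\title{Tree inversions and $q$-Stieltjes moment sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Sokal's conjecture that the inversion enumerators $I_{n+1}(q)$ of
labeled trees form a $q$-Stieltjes moment sequence, that is, that all their
Hankel minors have nonnegative coefficients. The assertion remains false when
$q$ is replaced by $q+\tau$ for any $0\le\tau<1$. In contrast, the normalized
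polynomials $I_{n+1}(q)/n!$ do form a $q$-Stieltjes moment sequence. Hence the
inversion enumerators are strongly $q$-log-convex, and they form a Stieltjes
moment sequence for each fixed $q\ge0$. The disproof compares compound matrices
of the Hankel matrix at $q=1$ and at nearby complex points.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\alpha(q)=(a_n(q))_{n\ge0}$ be a sequence of real polynomials. We use the
terminology of Wang and Zhu \cite{WZ16}. A matrix of polynomials is {\it $q$-TP}
if each of its minors has nonnegative coefficients. The sequence $\alpha(q)$ is a
{\it $q$-Stieltjes moment} ({\it $q$-SM}) sequence if its Hankel matrix
$[a_{j+k}(q)]_{j,k\ge0}$ is $q$-TP. This property is also known as
coefficientwise Hankel-total positivity, and it has two familiar consequences.
First, $\alpha(q)$ is {\it strongly $q$-log-convex}: the polynomial
$a_{m-1}a_{n+1}-a_ma_n$ has nonnegative coefficients for $n\ge m\ge1$. Second,
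$\alpha(q)$ is a {\it pointwise Stieltjes moment} sequence: for each $q\ge0$ it
is the moment sequence of a nonnegative measure on $[0,\infty)$.

Consider a tree on $\{1,\ldots,n\}$ rooted at $1$. An {\it inversion} is a pair
of vertices $j>k$ such that $j$ lies on the path from $k$ to the root. The
{\it inversion enumerator} $I_n(q)$ counts these trees by their number of
inversions. Thus
$$I_1=I_2=1,\qquad I_3=2+q,\qquad I_4=6+6q+3q^2+q^3.$$
Mallows and Riordan \cite{MR68} proved that
\begin{equation}\label{MR}
\sum_{n\ge1}(q-1)^{n-1}I_n(q)\frac{y^n}{n!}=\log F(y),\qquad
F(y)=\sum_{n\ge0}q^{\binom n2}\frac{y^n}{n!}.
\end{equation}
Equivalently, $q^{n-1}I_n(1+q)$ counts the connected graphs on $n$ labeled
vertices by their number of edges. In his 2014 lecture on coefficientwise
Hankel-total positivity, Sokal \cite{Sok14} made the following conjecture on the
basis of computations with small Hankel matrices (see also \cite[\S6]{Sok23}).

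\begin{conj}\label{conj}
The sequence $(I_{n+1}(q))_{n\ge0}$ is $q$-SM.
\end{conj}

The values $I_{n+1}(0)=n!$ and $I_{n+1}(1)=(n+1)^{n-1}$ are Stieltjes moment
sequences, and several analogues of the conjecture are theorems. Wang and Zhu
\cite{WZ16} established the $q$-SM property for the Bell, Eulerian and Narayana
polynomials, and P\'etr\'eolle, Sokal and Zhu \cite{PSZ23} developed a general
theory based on production matrices. Sokal \cite{Sok23} treated forests counted
by components and improper edges, and Chen and Sokal \cite{CS23} treated related
enumerators of rooted trees. Recently Zhu \cite{Zhu26} proved the conjecture on
functional digraphs from \cite[\S6]{Sok23}. To our knowledge,
Conjecture \ref{conj} has remained open. We show that it is false, even in a
weakened form.

\begin{thm}\label{main}
Let $0\le\tau<1$. Then the sequence $(I_{n+1}(q+\tau))_{n\ge0}$ is not $q$-SM.
In particular, some minor of $[I_{j+k+1}(q)]_{j,k\ge0}$ has a negative
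coefficient.
\end{thm}

One step of our proof parallels the device by which Wang and Zhu \cite{WZ16} proved that
Stieltjes moment sequences are infinitely log-convex. They carried a congruence
of the Hankel matrix over to its second compound matrix, and then selected a
principal submatrix. We do this with compounds of large order, and we transport
an upper bound at complex $q$ in place of positive definiteness. The argument is
asymptotic and does not exhibit a particular minor.

In \S2 we prove that the conjecture becomes true after division by $n!$, and
deduce that $(I_{n+1}(q))_{n\ge0}$ has both of the weaker properties above. In
\S3 we derive Theorem \ref{main} from an asymptotic lemma, which is proved in
\S4. We close in \S5 with some open problems.

\section{Normalized inversion enumerators}

Put $J_n(q)=I_{n+1}(q)/n!$. In this section we apply the production matrix method
\cite{PSZ23,Sok23} to these polynomials. Zhu \cite[\S5.4]{Zhu22} obtained results
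of the same shape for ordered forests.

A {\it parking function} of length $n$ is a word $b_1\cdots b_n$ of positive
integers having at least $k$ letters $\le k$ for each $k\le n$. We need a
classical formula of Kreweras.

\begin{lem}[\cite{Kre80}]\label{krew}
We have $I_{n+1}(q)=\sum q^{\binom{n+1}2-b_1-\cdots-b_n}$, where the sum runs
over the parking functions of length $n$.
\end{lem}

\begin{thm}\label{norm}
The sequence $(J_n(q))_{n\ge0}$ is $q$-SM.
\end{thm}

\begin{proof}
For a parking function, let $k+h_k$ be the number of letters $\le k$. Then
$h_k\ge0$ and $h_0=h_n=0$, and the exponent in Lemma \ref{krew} is
$h_1+\cdots+h_n$. Exactly $n!/\prod_{k=1}^n(h_k-h_{k-1}+1)!$ parking functions
give the same $(h_k)$. Hence
$$J_n(q)=(P^n)_{0,0},\qquad P=\left[\frac{q^k}{(k-j+1)!}\right]_{j,k\ge0},$$
where $1/l!=0$ for $l<0$. The Toeplitz matrix of $(1/l!)_{l\ge0}$ has nonnegative
minors \cite[p.~412]{Kar68}, so $P$ is $q$-TP.

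Let $R=[(P^n)_{0,k}]_{n,k\ge0}$ and $R'=[(P^n)_{k,0}]_{n,k\ge0}$. The first $n+1$
rows of $R$ are obtained by multiplying the first $n$ rows by $P$ and placing
$(1,0,0,\ldots)$ on top. Both operations preserve the $q$-TP property, so $R$ is
$q$-TP. The same argument with $P^T$ applies to $R'$. Therefore
$[J_{j+k}(q)]=R(R')^T$ is $q$-TP. All the Cauchy--Binet sums involved are finite,
because the columns of $P$ and the rows of $R'$ have finite support.
\end{proof}

\begin{coro}\label{weak}
The sequence $(I_{n+1}(q))_{n\ge0}$ is strongly $q$-log-convex and is a pointwise
Stieltjes moment sequence.
\end{coro}

\begin{proof}
The first assertion follows from Theorem \ref{norm} and the inequality
$(m-1)!\,(n+1)!\ge m!\,n!$ for $n\ge m\ge1$. The second holds because $(n!)$ is a
Stieltjes moment sequence and such sequences are closed under termwise products.
\end{proof}

Since $\sum_{n\ge0}(n+1)^{n-1}e^{-n}/n!=e$, the series
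\begin{equation}\label{w}
w(t)=\sum_{n\ge0}e^{-n}J_n(q)t^n
\quad\text{satisfies}\quad |w(t)|\le e\quad\text{for } |t|\le1,\ |q|\le1.
\end{equation}
By Theorem \ref{norm}, for each $0\le q\le1$ there is thus a probability measure
$\mu_q$ on $[0,1]$ such that
\begin{equation}\label{mu}
e^{-n}J_n(q)=\int_0^1x^n\,d\mu_q(x),\qquad \int_0^1\frac{d\mu_q(x)}{1-x}\le e.
\end{equation}

\section{Compound matrices and Hankel minors}

In this section we prove Theorem \ref{main}. We write $M[S,T]$ for the submatrix
of $M$ with row set $S$ and column set $T$. The notation $f\asymp g$ means that
$f/g$ lies between two positive constants.

Rescaling the rows and columns of our Hankel matrix by positive numbers gives
$$\wH(q)=\left[\frac{I_{j+k+1}(q)}{e^jj!\,e^kk!}\right]_{j,k\ge0}
=\left[\binom{j+k}{j}e^{-j-k}J_{j+k}(q)\right]_{j,k\ge0}.$$
The lower triangular matrix $B=[(-1)^k\binom jk]_{j,k\ge0}$ is its own inverse.
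Define $A(q)=[A_{jk}(q)]_{j,k\ge0}$ by the equivalent relations
\begin{equation}\label{cong}
A=B\wH B^T,\qquad \wH=BAB^T.
\end{equation}
In terms of the polynomials
$$\Lambda_{jk}(x)=\sum_{a,b}(-1)^{a+b}\binom ja\binom kb\binom{a+b}{a}x^{a+b+1},$$
we have
\begin{equation}\label{cauchy}
A_{jk}(q)=\frac1{2\pi i}\oint w(t)\Lambda_{jk}(1/t)\,dt\qquad(|q|\le1),
\end{equation}
the integral being taken over a small circle about $0$, and
\begin{equation}\label{mix}
A_{jk}(q)=\int_0^1\frac{\Lambda_{jk}(x)}{x}\,d\mu_q(x)\qquad(0\le q\le1).
\end{equation}
Recall that the Laguerre polynomials $L_j(s)=\sum_a\binom ja(-s)^a/a!$ are
orthonormal for the weight $e^{-s}$ on $[0,\infty)$.

\begin{lem}\label{Lam}
The polynomials $\Lambda_{jk}$ have the following properties.
\begin{itemize}
\item[\rm(i)] $\displaystyle\Lambda_{jk}(x)=\frac{x}{2\pi}\int_{-\pi}^{\pi}
(1-x-xe^{i\vartheta})^j(1-x-xe^{-i\vartheta})^k\,d\vartheta$.
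\item[\rm(ii)] $\displaystyle\Lambda_{jk}(1/t)=\int_0^\infty L_j(s)L_k(s)e^{-ts}\,ds$
for $\Re t>0$.
\item[\rm(iii)] $|t\,\Lambda_{jk}(1/t)|\le2(j+k+1)\max\{1,|1-2/t|\}^{j+k}$ for
$t\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) holds because $\binom{a+b}a$ is the constant term of $(1+y)^a(1+1/y)^b$,
and (ii) follows by termwise integration. The half-plane $\Re t\ge1$ corresponds
under $x=1/t$ to the disk $|1-2x|\le1$. There $|\Lambda_{jk}(x)|\le1$ by (ii) and
the Cauchy--Schwarz inequality. Bernstein's inequality gives
$|\Lambda_{jk}'|\le2(j+k+1)$ on this disk. As $\Lambda_{jk}(0)=0$, the same bound
holds there for the polynomial $\Lambda_{jk}(x)/x$, which has degree $j+k$.
Dividing it by $(1-2x)^{j+k}$ and applying the maximum principle outside the
disk, we obtain (iii).
\end{proof}

We first show that the leading minors of $A(q)$ are not too small for real $q$
near $1$.

\begin{lem}\label{real}
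There is a constant $C$ such that, for all large $N$ and all sets
$U=\{0,\ldots,K-1\}$ with $K\le N$,
$$\det A(e^{-1/N})[U,U]\ge\exp(-CN^{4/3}\log N).$$
\end{lem}

\begin{proof}
Let $q=e^{-1/N}$ and $n=\lceil N^{2/3}\rceil$. The mean of the exponent in
Lemma \ref{krew} over all parking functions is $O(n^{3/2})$ (see \cite{FPV98}).
Jensen's inequality and Stirling's formula show that $e^{-n}J_n(q)$ is at least a
positive constant times $n^{-3/2}$, and hence at least $2n^{-2}$. For
$x_0=n^{-2/n}$, it follows from \eqref{mu} that
$$\mu_q([x_0,1])\ge2n^{-2}-x_0^n=n^{-2}.$$

By Lemma \ref{Lam}(ii), the matrix $\Lambda(x)=[\Lambda_{jk}(x)]_{j,k\in U}$ is
positive definite for $x>0$ and increases with $x$ as a quadratic form. So
\eqref{mix} shows that $A(q)[U,U]-n^{-2}\Lambda(x_0)$ is positive semidefinite.
Moreover,
$$\det\Lambda(x)=\det\left[\binom{j+k}jx^{j+k+1}\right]_{j,k\in U}=x^{K^2}.$$
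Hence $\det A(q)[U,U]\ge n^{-2K}n^{-2K^2/n}$, which gives the claim.
\end{proof}

For $0\le q\le1$ we have $|A_{jk}(q)|\le2(j+k+1)$ by \eqref{mix} and
Lemma \ref{Lam}(iii). For suitable complex $q$, the entries remain small up to a
threshold and then grow exponentially.

\begin{lem}\label{key}
There exist a nonreal number $c$ with $\Re c>0$, a number $\delta>0$, and a
smooth real function $\Phi(\alpha,\beta)$ defined near $(1,1)$, with
$$\Phi=0,\qquad \Phi_\alpha=\Phi_\beta=\gamma>0,\qquad \Phi_{\alpha\beta}<0
\qquad\text{at }(1,1),$$
such that the following hold uniformly for large real $N$, complex $z$ with
$|z-N|\le1$, and $q=e^{-c/z}$.
\begin{itemize}
\item[\rm(i)] If $j+k\le2N$, then $A_{jk}(q)=O(N)$.
\item[\rm(ii)] If $|j-N|\le\delta N$ and $|k-N|\le\delta N$, then
$$A_{jk}(q)=M_{jk}+O(N),\qquad |M_{jk}|\asymp N^{-1}e^{N\Phi(j/N,\,k/N)}.$$
\end{itemize}
\end{lem}

We postpone the proof to \S4. We shall also use the two-constants theorem
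\cite[\S4.3]{Ran95}. It states that if $g$ is bounded and holomorphic in a
domain, with $\log|g|\le M_1$ on one part of the boundary and $\log|g|\le M_2$ on
the rest, then $\log|g|\le(1-\omega)M_1+\omega M_2$ inside. Here $\omega$ is the
harmonic measure of the second part. For an annulus this is Hadamard's three
circles theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $(I_{n+1}(q+\tau))_{n\ge0}$ is $q$-SM. Then every minor $d(q)$ of
$\wH(q)$ is a polynomial in $q-\tau$ with nonnegative coefficients, so
\begin{equation}\label{dom}
|d(q)|\le d(1)\qquad\text{whenever }|q-\tau|\le1-\tau.
\end{equation}
Fix an open disk $\Delta$ that contains $1$ and $c$ and whose closure lies in the
half-plane $\Re(z/c)>0$. Since
$$|e^{-\eps}-\tau|^2=(1-\tau)^2-2(1-\tau)\Re\eps+O(|\eps|^2),$$
inequality \eqref{dom} applies to $q=e^{-c/z}$ for all $z\in N\Delta$ once $N$ is
large. From now on we regard $A$ as a holomorphic function of $z\in N\Delta$.

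Let $N$ tend to infinity through twentieth powers, and put
$$m=N^{19/20},\qquad h=N^{11/20},\qquad r=m/h=N^{2/5},\qquad K=N-3m.$$
Then $rm=N^{27/20}$, so that $N^{4/3}\log^2N=o(rm)$. Let
$$U=\{0,1,\ldots,K-1\},\qquad V=\{N+m+ah:1\le a\le r\}.$$
For $S,T\subseteq V$ with $|S|=|T|$, define
$$X_{S,T}(z)=\det A[U\cup S,U\cup T].$$
We shall bound $\det A[V,V]$ from below and from above.

\medskip
\noindent{\it Step 1. If $|z-N|\le1$, then $\log|\det A[V,V]|\ge\gamma rm$.}

For $j,k\in V$ we have
$$N\Phi(j/N,k/N)=\gamma(j+k-2N)+O(m^2/N)\ge(2\gamma-o(1))m.$$
Hence $|A_{jk}|\asymp N^{-1}e^{N\Phi(j/N,k/N)}$ by Lemma \ref{key}(ii). Choose
$\kappa>0$ with $\Phi_{\alpha\beta}\le-\kappa$ near $(1,1)$. For $j<j'$ and
$k<k'$ in $V$ we get
$$\log\left|\frac{A_{jk}A_{j'k'}}{A_{jk'}A_{j'k}}\right|
\le-\frac{\kappa h^2}N+O(1)\le-\log N.$$
Consider a permutation of $V$ with exactly $p$ noninverted pairs. It is turned
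into the decreasing permutation by $p$ adjacent transpositions, each of which
removes one such pair. Its term in $\det A[V,V]$ therefore has modulus at most
$N^{-p}$ times that of the antidiagonal term. There are at most $r^p$ such
permutations, and $\sum_{p\ge1}(r/N)^p<1/2$. Thus $|\det A[V,V]|$ is at least
half the modulus of the antidiagonal term, and the claim follows.

\medskip
\noindent{\it Step 2. On $N\Delta$ we have $\log|X_{S,T}|\le O(rm\log N)$.}

Let $\mathcal I$ be the family of sets $U\cup S'$ with
$S'\subseteq\{K,\ldots,N+2m\}$ and $|S'|=|S|$. For a matrix $M$, let
$$\mathcal C(M)=\bigl[\det M[W,W']\bigr]_{W,W'\in\mathcal I}.$$
This is a principal submatrix of the compound matrix of $M$ of order $K+|S|$.
Since $B$ is lower triangular, $W\in\mathcal I$ and $\det B[W,W']\ne0$ force
$W'\in\mathcal I$. So \eqref{cong} and the Cauchy--Binet formula give
\begin{equation}\label{comp}
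\mathcal C(A)=\mathcal C(B)\,\mathcal C(\wH)\,\mathcal C(B)^T,\qquad
\mathcal C(\wH)=\mathcal C(B)\,\mathcal C(A)\,\mathcal C(B)^T.
\end{equation}
We have $|\mathcal I|\le(2N)^r$. Each entry of $\mathcal C(B)$ is, up to sign, a
minor of $B$ of order at most $r$ with indices in $[K,N+2m]$. As
$\binom jk\le j^{j-k}$, its modulus is at most $r!\,(2N)^{5mr}$.

A determinant of order at most $2N$ with entries $O(N)$ has modulus at most
$e^{O(N\log N)}$. This applies to the entries of $\mathcal C(A)$ at $q=1$. By the
second identity in \eqref{comp}, the entries of $\mathcal C(\wH)$ at $q=1$ are at
most $e^{O(rm\log N)}$. By \eqref{dom}, the same bound holds for their moduli
throughout $N\Delta$. The first identity in \eqref{comp} now gives the claim.

\medskip
\noindent{\it Step 3. If $|z-N|\le1$, then $\log|X_{S,T}(z)|\le o(rm)$, uniformly
in $S$ and $T$.}

Put $\zeta=(z-N-2m)/(\rho N)$, where the constant $\rho>0$ is so small that
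$|\zeta|\le1$ implies $z\in N\Delta$. If $0\le\zeta\le1$, then $z$ is real and
$z\ge N+2m$. Lemma \ref{key}(i), with $z$ in place of $N$, then shows that
$\log|X_{S,T}(z)|\le O(N\log N)$. In the unit disk slit along $[0,1]$, the
harmonic measure of the circle is $\frac4\pi\Re\arctan\sqrt{-\zeta}$. This is
$O(\sqrt{m/N})$ when $|z-N|\le1$. By Step 2 and the two-constants theorem,
$$\log|X_{S,T}(z)|\le O(N\log N)+O\bigl(\sqrt{m/N}\;rm\log N\bigr)=o(rm).$$

\medskip
\noindent{\it Step 4. At some point $z_1$ with $|z_1-N|\le1$ we have
$\log|\det A[U,U]|\ge-o(rm)$.}

Let $X(z)=\det A[U,U]=\det\wH[U,U]$. By \eqref{dom}, $|X(z)|$ is bounded on
$N\Delta$ by the value of this minor at $q=1$, so $\log|X|\le O(N\log N)$ there.
By Lemma \ref{real}, $\log X(cN)\ge-CN^{4/3}\log N$. Map $N\Delta$ onto the unit
disk by a M\"obius transformation taking $N$ to $0$. The image of $cN$ has a
fixed modulus in $(0,1)$, and the image of $|z-N|\le1$ contains a disk about $0$
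of radius $\asymp1/N$. The three circles theorem gives
$$-CN^{4/3}\log N\le\omega\max_{|z-N|\le1}\log|X(z)|+O(N\log N)$$
with $\omega\asymp1/\log N$. So the maximum is at least $-O(N^{4/3}\log^2N)$, as
required.

\medskip
Now take $z=z_1$, and write $A[V,V]=Y+Z$, where
$$Y=A[V,U]\,A[U,U]^{-1}A[U,V].$$
By the Schur complement formula, $X(z_1)\det Z[S,T]=X_{S,T}(z_1)$. Likewise,
$\pm X(z_1)\det Y[S,T]$ is the determinant obtained from $X_{S,T}(z_1)$ on
replacing the block $A[S,T]$ by zero. Every remaining entry $A_{jk}$ has
$j+k\le K+N+2m\le2N$, and so is $O(N)$ by Lemma \ref{key}(i). Steps 3 and 4
therefore show that all minors of $Y$ and $Z$ have modulus at most $e^{o(rm)}$.
But $\det(Y+Z)$ is a signed sum of at most $4^r$ products of a minor of $Y$ and a
minor of $Z$. Thus $\log|\det A[V,V]|\le o(rm)$, contrary to Step 1.
\end{proof}

\begin{rem}
Let $F_n(x,q)$ count forests of rooted trees on $n$ labeled vertices, with weight
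$x$ for each component and $q$ for each inversion. Since $F_n(1,q)=I_{n+1}(q)$,
some minor of $[F_{j+k}(x,q)]$ has a negative coefficient. Thus
\cite[Theorem 1.3(b)]{Sok23} fails if improper edges are replaced by inversions.
\end{rem}

\section{The deformed exponential function}

In this section we prove Lemma \ref{key}. Let $q=e^{-\eps}$ with $\Re\eps>0$. The
function $F$ in \eqref{MR} is then entire, and
\begin{equation}\label{logder}
w(t)=-e(1-q)\frac{f'(t)}{f(t)},\qquad f(t)=F\left(-\frac{t}{e(1-q)}\right).
\end{equation}
So $w$ is meromorphic in the plane. For real $q$, the zeros of $F$ are studied in
\cite{Zha15,Kuz24}, and a saddle point analysis as $q\to1$ is given in
\cite{DPRRW20}. We need nonreal $\eps$. The guiding picture is that the poles of
$w$ then follow a spiral and enter the half-plane $\Re t<1$, where
$\Lambda_{jk}(1/t)$ can be exponentially large.

We begin with bounded $t$, using Bernstein's classical argument for separately
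analytic functions.

\begin{lem}\label{near}
For each $\varrho\ge1$ there is $\phi_0>0$ such that $w$ has no poles and is
uniformly bounded for $\Re t\le1$, $|t|\le\varrho$ and $|\arg\eps|\le\phi_0$.
\end{lem}

\begin{proof}
For $0<b\le1$, the function
$$t_b(y)=1-b\left(\frac{1-y}{1+y}\right)^{3/2}$$
maps the unit disk onto the sector $|\arg(1-t)|<3\pi/4$. There is $r_0\in(0,1)$,
independent of $b$, such that $|t_b(y)|\le1-b/2$ for $|y|\le r_0$. Write
$w(t_b(y))=\sum_ng_n(\eps)y^n$. By \eqref{w}, $g_n$ is holomorphic and bounded by
$4r_0^{-n}$ for $\Re\eps>0$.

In the sector we have $|1-tx|\ge(1-x)/\sqrt2$ for $0\le x\le1$. For real $\eps$,
it follows from \eqref{mu} that $w(t)=\int d\mu_q(x)/(1-tx)$ is bounded there by
$\sqrt2\,e<4$. Hence $|g_n(\eps)|\le4$ for $\eps>0$. The two-constants theorem in
each quadrant gives
$$|g_n(\eps)|\le4r_0^{-2n|\arg\eps|/\pi}.$$
Every $t\ne1$ with $\Re t\le1$ and $|t|\le\varrho$ equals $t_b(y)$, where
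$b=\min\{1,|1-t|\}$ and $|y|\le r_1$ for some $r_1<1$ depending only on
$\varrho$. It suffices to choose $\phi_0$ with $r_1r_0^{-2\phi_0/\pi}<1$. The
resulting bound also excludes a pole at $t=1$.
\end{proof}

For large $t$ we write $t=e^\lambda$ and $\lambda=\ell+i\theta$. When $\ell$ is
large and $\theta$ is bounded, the equation
$$u+\log u=\lambda-1$$
has a holomorphic solution $u(\lambda)\sim\lambda$, which is real for real
$\lambda$. Put $Q=u^2/2+u$, so that $Q'=u$, and define
$$\Omega(\lambda)=\frac{Q(\lambda+\pi i)-Q(\lambda-\pi i)}{2\pi i}
=\frac1{2\pi}\int_{-\pi}^{\pi}u(\lambda+iv)\,dv.$$
From $u'=u/(1+u)$ we get $\Omega'=1+O(\ell^{-1})$ and $\Omega''=O(\ell^{-2})$.
Each of the functions $g=u,\ \Omega,\ \Omega/\Omega'$ is real on the real axis
and has $g'\to1$. Therefore, as $\ell\to\infty$,
\begin{equation}\label{asy}
\Re g\sim\ell,\qquad \Im g=\theta+o(1),\qquad \arg\Omega'=O(\ell^{-2}).
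\end{equation}
We may thus fix $\ell_0\ge2$ such that the following hold in the half-strip
$\Pi=\{\ell\ge\ell_0-1,\ |\theta|\le6\pi\}$.
\begin{itemize}
\item[(a)] $|u|\ge3$, $|\arg u|\le\pi/6$ and $|\arg\Omega|\le\pi/6$.
\item[(b)] The $\theta$-derivatives of $\arg u$ and $\arg\Omega$ are at least
$1/(2\ell)$.
\item[(c)] $\arg\Omega$ is a decreasing function of $\ell$ on the curve
$\theta=\arccos e^{-\ell}$.
\end{itemize}
Indeed, the derivatives in (b) are $\Re(u'/u)$ and $\Re(\Omega'/\Omega)$, both
asymptotic to $1/\ell$. The derivative in (c) is
$\Im(\Omega'/\Omega)+O(e^{-\ell})\sim-\pi/(2\ell^2)$.

Next define
$$G(\lambda)=\int_{-\infty}^{\infty}
\frac{\exp\bigl(s(\lambda-1-\log\eps)-\eps s^2/2\bigr)}{\Gamma(1+s)}\,ds,
\qquad \sigma=\log\frac{\eps e^{\eps/2}}{1-e^{-\eps}}=O(\eps).$$
The integrand is entire, has Gaussian decay in horizontal strips, and vanishes at
the negative integers. Poisson summation therefore gives
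\begin{equation}\label{poisson}
f(e^\lambda)=\sum_{l\ \mathrm{odd}}G_l(\lambda),\qquad
G_l(\lambda)=G(\lambda+\sigma+l\pi i).
\end{equation}

\begin{lem}\label{G}
As $\eps\to0$ with $|\arg\eps|\le\pi/6$, we have, uniformly for $\lambda\in\Pi$,
$$G(\lambda)=(1+u(\lambda))^{-1/2}e^{Q(\lambda)/\eps}(1+o(1)).$$
If in addition $\pm\Im(u(\lambda)/\eps)\ge1$, then, with the same sign,
$$\sum_{n\ge0}|G(\lambda\pm2\pi in)|
=O\bigl(|\eps|^{-1/2}|e^{Q(\lambda)/\eps}|\bigr).$$
\end{lem}

\begin{proof}
Let $p(s)=s(\lambda-\log\eps)-\eps s^2/2-s\log s$, with principal logarithms. By
Stirling's formula and the reflection formula, the integrand is $O(|e^{p(s)}|)$
for all $s\ne0$. It equals $(2\pi s)^{-1/2}e^{p(s)}(1+O(1/|s|))$ when $\Re s\ge0$
and $|s|\ge1$. At $s_0=u/\eps$ we have
$$p(s_0)=Q/\eps,\qquad p'(s_0)=0,\qquad p''(s_0)=-\eps(1+1/u),$$
and $|\arg s_0|\le\pi/3$.

Move the path of integration to the line $s=s_0+v$, $v\in\mathbb R$. On it,
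$$\frac{d}{dv}\Re p(s)=-v\Re\eps-\log|s/s_0|.$$
The logarithm is positive for $v>0$, and it is at most $|\eps v|/3$ for $v<0$.
Hence
\begin{equation}\label{gauss}
\Re p(s_0+v)\le\Re p(s_0)-|\eps|v^2/4.
\end{equation}
After division by $e^{Q/\eps}$, the range $|v|>|s_0|/4$ contributes
$$O\bigl(|\eps|^{-1/2}e^{-|u|^2/(64|\eps|)}\bigr)=o(|u|^{-1/2}).$$
For $|v|\le|s_0|/4$ we have $\Re s>0$, $|s|\asymp|s_0|$ and
$p'''(s)=O(|\eps|^2)$. By \eqref{gauss}, the part of this range with
$|v|>|\eps|^{-3/5}$ also contributes $o(|u|^{-1/2})$. On the remaining part we
may replace $p$ by its quadratic Taylor polynomial, and the Gaussian integral
gives the first formula.

For the second, integrate all the terms along the same line. On it we have
$|e^{\pm2\pi ins}|\le e^{-2\pi n}$, so \eqref{gauss} gives the bound.
\end{proof}

We now choose $c$. Let $\ell_*$ be large, let $0\le\psi\le\pi/\ell_*$, and put
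$$\lambda_*=\ell_*+i\left(\frac\pi2+\psi\right),\qquad t_*=e^{\lambda_*},\qquad
c=-\frac{\pi i}2(t_*-2)\,\Omega'(\lambda_*).$$
Define
$$\Sigma_+(\lambda)=\frac{2\pi i}c\,\Omega(\lambda),\qquad
\Sigma_-(\lambda)=-\frac{2\pi i}c\,\Omega(\lambda-2\pi i),$$
and $\Theta_\pm(\lambda)=\Sigma_\pm(\lambda)+2\log(1-2e^{-\lambda})$. Then
\begin{equation}\label{Thp}
\Theta_+'(\lambda)=\frac4{e^\lambda-2}
-\frac4{t_*-2}\,\frac{\Omega'(\lambda)}{\Omega'(\lambda_*)},
\end{equation}
so $\lambda_*$ is a critical point of $\Theta_+$. The critical value is
$$\Theta_+(\lambda_*)=-\frac4{t_*}
\left(1+\frac{\Omega(\lambda_*)}{\Omega'(\lambda_*)}\right)
\bigl(1+O(e^{-\ell_*})\bigr).$$
By \eqref{asy}, the argument of $-\Theta_+(\lambda_*)$ is
$-\pi/2-\psi+(\pi/2+o(1))/\ell_*$, uniformly in $\psi$. The intermediate value
theorem provides a $\psi$ for which $\Re\Theta_+(\lambda_*)=0$, and we make this
choice. As $\ell_*\to\infty$,
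\begin{equation}\label{psi}
\psi\sim\frac{\pi}{2\ell_*},\qquad \arg c=\psi+O(\ell_*^{-2}),\qquad
|c|\sim\frac\pi2e^{\ell_*}.
\end{equation}

The set $\Re t\le1$, $|t|\ge e^{\ell_0}$ corresponds to the region
$$\ell\ge\ell_0,\qquad \arccos e^{-\ell}\le\theta\le2\pi-\arccos e^{-\ell}.$$
Let $\mathcal P$ be the following path across this region. It starts at the point
$\lambda_1$ where the line $\lambda_*+(1+i)\mathbb R$ meets the lower boundary.
It follows that line through $\lambda_*$ to $\lambda_*+1+i$, and then rises
vertically to the upper boundary. Note that $\lambda_1-\lambda_*=O(1/\ell_*)$.
Let $D$ be the compact part of the region cut off by $\mathcal P$.

\begin{lem}\label{path}
The following hold if $\ell_*$ is large enough.
\begin{itemize}
\item[\rm(i)] On $\mathcal P$ we have $\Re\Theta_-<0$, and
$\Re\Theta_+(\lambda)\le-\eta|\lambda-\lambda_*|^2$ for some $\eta>0$.
\item[\rm(ii)] For $\lambda\in D$, the numbers $\Sigma_+(\lambda)$,
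$\Sigma_+(\lambda+2\pi i)$ and $\Sigma_-(\lambda)$ have negative real parts, and
$\pm\Im(u(\lambda\pm3\pi i)/c)>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i)\quad By \eqref{Thp}, as $\ell_*\to\infty$,
$$\tfrac14e^{\ell_*}\bigl(\Theta_+(\lambda_*+v)-\Theta_+(\lambda_*)\bigr)
\longrightarrow i(v+e^{-v}-1)$$
uniformly for $|v|\le4$, together with derivatives. At $v=a+ib$ the limit has
real part $-b+e^{-a}\sin b$. This is negative for $a=b>0$, and for $a=1\le b$.
Along $a=b$ its second derivative at $0$ is $-2$. Since $\Theta_+'$ and
$\Re\Theta_+$ vanish at $\lambda_*$, the bound for $\Theta_+$ follows.

On $\mathcal P$ we have $\theta\le3\pi/2+o(1)$, so \eqref{asy} and \eqref{psi}
give
$$\Re\Sigma_-=4e^{-\ell_*}\bigl(\theta-5\pi/2+o(1)\bigr)
\le4e^{-\ell_*}(-\pi+o(1)).$$
Also $2\log|1-2e^{-\lambda}|\le4e^{-\ell_*}(1+o(1))$ there. Hence
$\Re\Theta_-<0$.

(ii)\quad By (a), $\Re\Sigma_+<0$ is equivalent to $\arg\Omega>\arg c$. This
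holds on $\mathcal P$ by (i), since $|1-2e^{-\lambda}|\ge1$ there, with strict
inequality at $\lambda_*$. By (c) it extends from $\lambda_1$ to the left along
the lower boundary of $D$. By (b) it then extends upwards to $D$ and to
$D+2\pi i$.

For $\lambda\in D$, property (b) shows that $\Omega(\lambda-2\pi i)$ and
$u(\lambda-3\pi i)$ have negative arguments, whereas $\arg c>0$. It also gives
$$\arg u(\lambda+3\pi i)\ge\frac{3\pi}{2(\ell_*+1)}>\arg c.$$
These facts yield the remaining assertions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Take $\phi_0$ from Lemma \ref{near} with $\varrho=e^{\ell_0}$. Fix $\ell_*$ so
large that Lemma \ref{path} holds and $0<\arg c<\min\{\phi_0,\pi/6\}$. One more
lower bound on $\ell_*$, independent of $N$, appears at the end of the proof.
Constants in estimates as $N\to\infty$ may depend on $\ell_*$. We have
$\eps=c/z$ and $1/\eps=N/c+O(1)$, so Lemmas \ref{near} and \ref{G} apply for
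large $N$.

By an {\it amplitude} we mean a holomorphic function on a fixed neighborhood of
$D$, possibly depending on $N$ and $z$, whose modulus lies between two positive
constants. The inequalities of Lemma \ref{path}(ii) persist on a compact
neighborhood of $D$. There Lemma \ref{G} gives
$$\left|\frac{G_1}{G_{-1}}\right|\asymp|e^{N\Sigma_+}|,\qquad
\sum_{l\ge3}\left|\frac{G_l}{G_1}\right|=o(1),\qquad
\sum_{l\le-3}\left|\frac{G_l}{G_{-1}}\right|=O(N|e^{N\Sigma_-}|).$$
By \eqref{poisson}, we can write $f(e^\lambda)=G_{-1}(1+E)$ with
$$E=a_1e^{N\Sigma_+}+O(N|e^{N\Sigma_-}|)$$
for an amplitude $a_1$. In particular $E\to0$, and $\log(1+E)$ has the same form
as $E$.

Put $w_0(t)=-e(1-q)G_{-1}'(\lambda)/(tG_{-1}(\lambda))$. By Lemma \ref{G} and
Cauchy's estimate, $w_0$ is holomorphic and uniformly $O(|t|^{-1}\log|t|)$ for
$|t|\ge e^{\ell_0}$ and $0<\arg t<2\pi$. Now differentiate $\log(1+E)$, using
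Cauchy's estimate on disks of radius $1/N$ for the error term. Since
$\Sigma_+'\ne0$ and $|1-q|\asymp1/N$, equation \eqref{logder} yields
\begin{equation}\label{split}
t\,(w(t)-w_0(t))=a_2(\lambda)e^{N\Sigma_+(\lambda)}
+O(N|e^{N\Sigma_-(\lambda)}|)\qquad(\lambda\in D)
\end{equation}
for an amplitude $a_2$.

Together with Lemma \ref{near}, this shows that $w$ is free of poles and
uniformly bounded in the compact region enclosed by the line $\Re t=1$ and the
curve $\exp(\mathcal P)$. Take the boundary of this region as the contour in
\eqref{cauchy}, and let $j+k\le3N$. By Lemma \ref{Lam}(iii), the straight part
contributes $O(N)$. The integral of $w_0(t)\Lambda_{jk}(1/t)$ over
$\exp(\mathcal P)$ can be moved to the two remaining rays of the line $\Re t=1$,
because the integrand is $O(|t|^{-2}\log|t|)$ at infinity for fixed $j$ and $k$.
So it also contributes $O(N)$. If $j+k\le2(1+\delta)N$ with $\delta$ small, then
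the error term of \eqref{split} contributes $o(1)$, since $\Re\Theta_-<0$ on
$\mathcal P$. Therefore
\begin{equation}\label{red}
A_{jk}=\frac1{2\pi i}\int_{\mathcal P}
a_2(\lambda)e^{N\Sigma_+(\lambda)}\Lambda_{jk}(e^{-\lambda})\,d\lambda+O(N).
\end{equation}
For $j+k\le2N$ the integrand is $O(N|e^{N\Theta_+}|)=O(N)$. This proves (i).

For (ii), write $\alpha=j/N$, $\beta=k/N$ and $x=e^{-\lambda}$. Let
$\mathcal P_0$ be a short closed segment of $\mathcal P$, centered at
$\lambda_*$, on which $|1-2x|>1$. For small $\delta$, the rest of $\mathcal P$
contributes $o(1)$ to \eqref{red}, by Lemmas \ref{Lam}(iii) and \ref{path}(i). By
Lemma \ref{Lam}(i), the contribution of $\mathcal P_0$ is
\begin{equation}\label{double}
\frac1{4\pi^2i}\int_{\mathcal P_0}\int_{-\pi}^{\pi}
x\,a_2(\lambda)\,e^{N\Psi}\,d\vartheta\,d\lambda,
\end{equation}
where
$$\Psi=\Sigma_+(\lambda)+\alpha\log(1-x-xe^{i\vartheta})
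+\beta\log(1-x-xe^{-i\vartheta}).$$
Observe that
$$(1-x-xe^{i\vartheta})(1-x-xe^{-i\vartheta})
=(1-2x)^2\cos^2\frac\vartheta2+\sin^2\frac\vartheta2.$$
So for $\alpha=\beta=1$, the point $(\lambda_*,0)$ is a critical point of $\Psi$
at which $\Re\Psi=0$, and
$$\Re\Psi\le-\eta'(|\lambda-\lambda_*|^2+\vartheta^2)$$
on the rectangle $\mathcal P_0\times[-\pi,\pi]$, for some $\eta'>0$. In
particular the critical point is nondegenerate, and it moves analytically with
$(\alpha,\beta)$. Let $\Psi_*(\alpha,\beta)$ be the critical value, and define
$\Phi=\Re\Psi_*$.

Translate the rectangle so that its center is the new critical point. If $\delta$
is small, then $\Re\Psi<0$ near the boundary of the rectangle. By Cauchy's theorem
in each variable, the translation changes \eqref{double} by $O(1)$. On the
translated rectangle, continuity of the second derivatives shows that
$\Phi-\Re\Psi$ is at least $\eta'/2$ times the squared distance from the center.
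The amplitude has uniformly bounded derivatives by Cauchy's estimate. Laplace's
method now shows that the translated integral $M_{jk}$ satisfies
$|M_{jk}|\asymp N^{-1}e^{N\Phi(\alpha,\beta)}$.

It remains to compute the derivatives of $\Phi$ at $(1,1)$. We have $\Phi=0$ and
$$\Phi_\alpha=\Phi_\beta=\log|1-2/t_*|>0.$$
At the critical point, $\Psi_{\alpha\beta}=\Psi_{\lambda\vartheta}=0$ and
$$\Psi_{\alpha\lambda}=\Psi_{\beta\lambda}=\frac2{t_*-2},\qquad
\Psi_{\beta\vartheta}=-\Psi_{\alpha\vartheta}=\frac i{t_*-2},\qquad
\Psi_{\vartheta\vartheta}=\frac{2(t_*-1)}{(t_*-2)^2}.$$
Also $\Psi_{\lambda\lambda}=-4t_*^{-1}(1+O(\ell_*^{-2}))$ by \eqref{Thp}, with an
absolute implied constant. Hence
$$(\Psi_*)_{\alpha\beta}
=-\frac{\Psi_{\alpha\lambda}\Psi_{\beta\lambda}}{\Psi_{\lambda\lambda}}
-\frac{\Psi_{\alpha\vartheta}\Psi_{\beta\vartheta}}{\Psi_{\vartheta\vartheta}}
=\frac{1+O(\ell_*^{-2})}{2t_*}.$$
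Taking real parts, we find
$$\Phi_{\alpha\beta}=\tfrac12e^{-\ell_*}\bigl(-\sin\psi+O(\ell_*^{-2})\bigr).$$
By \eqref{psi}, this is negative when $\ell_*$ is large enough. The proof is
complete.
\end{proof}

\section{Open problems}

Our proof needs the disk in \eqref{dom} to have positive radius, so it says
nothing about $\tau=1$. This is the case of connected graphs counted by edges.

\begin{prob}
Is the sequence $(I_{n+1}(1+q))_{n\ge0}$ a $q$-SM sequence?
\end{prob}

By Corollary \ref{weak}, all minors of $[I_{j+k+1}(q)]$ of order at most $2$ have
nonnegative coefficients. The minors that enter the proof of Theorem \ref{main}
have very large order, and they need not be leading principal minors.

\begin{prob}
What is the least order of a minor of $[I_{j+k+1}(q)]_{j,k\ge0}$ with a negative
coefficient? Does some leading principal minor have a negative coefficient?
\end{prob}

\end{document}
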